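# Exact sampling of diffusive transition paths at a cost polylogarithmic in their duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sampling of overdamped Langevin trajectories with both ends fixed. Miller and Predescu treated this problem with a second-order symmetric action and a parallel Metropolis scheme. Later methods remove the time-step error, but their cost bounds are at least linear in the duration $t$. For a $C^3$ potential in a periodic box of any fixed dimension, we give an algorithm that returns independent paths with exactly the right distribution, at a cost per time slice that is polynomial in $\log t$ and in the inverse temperature $\beta$. After a setup stage, each slice takes a bounded expected number of energy and force evaluations, however long or improbable the transition. The algorithm rests on an unbiased estimator of the long-time propagator that always lies within a factor of three of its mean. We also prove that fragment-based samplers can need a number of sweeps exponential in $\beta$, and that the power of $\beta$ must grow with the dimension for every algorithm.

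## I. Introduction

Transition path sampling studies a rare event through the ensemble of trajectories that realize it [1]. For diffusive dynamics, it is natural to fix both ends of a trajectory and sample the rest as a path integral. Miller and Predescu [2] developed this approach in two steps. They derived a symmetric Onsager–Machlup action, whose second-order accuracy they verified numerically. They then sampled it with the sliding and sampling (S&S) algorithm, which updates fragments of the path in parallel.

Three difficulties remained. The sampled distribution has a time-step error. The work per sweep grows in proportion to the duration. Finally, the number of sweeps is uncontrolled, and their low-temperature simulations were not ergodic.

The first difficulty is now well understood. Rejection sampling in path space removes the time-step error [3], and recent versions need only forces [4]. For fixed endpoints, however, plain rejection has a cost exponential in the duration [5]. Linear cost has been obtained by Markov chain methods based on coupled trajectories [6], and has been proved for fragment updates of the Ornstein–Uhlenbeck process [5].

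The strongest general result known to us is that of Blanchet, Jin, and Liu [7]. They treat uniformly elliptic diffusions in $\mathbb R^d$ with bounded, time-dependent coefficients. Using a graph of spatial cells, they sample bridges exactly at a cost polynomial in the duration. For unconditioned paths they attain linear cost and prove it optimal over that class.

Here we show that detailed balance and a time-independent potential permit an exponentially better dependence on the duration. We work in a $d$-dimensional periodic box, with units in which the side and the diffusion coefficient are one. With $U=\beta V$, the dynamics is

$$dX_s=-\nabla U(X_s)\,ds+\sqrt2\,dW_s. \tag{1}$$

We assume that $U$ is $C^3$, and that its partial derivatives of orders one to three are bounded by a known $\Lambda\ge2$. For a given system, $\Lambda$ is proportional to $\beta$. There is no assumption on the wells, the barriers, or the relaxation time.

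A *call* returns $U$ and $\nabla U$ at one point. As in Ref. [7], arithmetic on real numbers is exact. An *operation* is an arithmetic step, an elementary function, a uniform draw, or a draw or density evaluation for free Brownian motion or its bridge in the box. Constants $C$, and those implied by $O(\cdot)$, depend only on $d$.

**Theorem.** *Let $x,y$ be any points, let $t>0$, let $n\ge2$ be a power of two, and put $\ell=\log[\Lambda(2+t)]$. There is an algorithm that returns the slices $X_{t/n},\dots,X_{t-t/n}$ with exactly their law under Eq. (1), conditioned on $X_0=x$ and $X_t=y$. It has the following costs.*

1. *A setup stage, performed once, makes at most $C(\Lambda\ell)^d$ calls.*
2. *Each independent path then takes at most $Cn$ calls on average.*
3. *The expected number of operations for the setup and one path is at most $Cn(\Lambda\ell)^{25d}$. With enough processors, the expected running time is at most $C\ell^2\log^2n$.*

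The number of slices is thus set only by the resolution at which one wishes to view the path. Durations exponential in $\beta$, such as Arrhenius waiting times, have polynomial cost.

Like Ref. [7], we propose from a chain on cells. In that work the relative error per step is kept below the inverse number of steps, so the grid grows polynomially with $t$. Our main observation is that, for reversible dynamics, the error accumulates only logarithmically in the number of steps. It can therefore be corrected at a few randomly chosen times.

In Section II we construct the short-time propagator. In Section III we prove two entropy bounds for the resulting chain. Section IV uses them to estimate the long-time propagator and to sample paths. Section V gives two applications, each with a lower bound.

## II. An unbiased symmetric short-time propagator

Let $K_\tau(z,z')$ be the transition density from $z$ to $z'$, and let $p_\tau$ be that of the free particle. As in Ref. [2], we start from the Feynman–Kac formula

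$$K_\tau(z,z')=e^{[U(z)-U(z')]/2}\,G_\tau(z,z'),\qquad G_\tau=p_\tau\,\mathbb E\,e^{-\int_0^\tau\Phi(B_s)ds}. \tag{2}$$

Here $B$ is the free bridge from $z$ to $z'$, and $\Phi=\frac14|\nabla U|^2-\frac12\Delta U$. The kernel $G_\tau$ is symmetric. Both $|\Phi|$ and the Lipschitz constant of $\Phi$ are at most $C\Lambda^2$.

We use the parameters

$$\eta=\frac{c_0}{\Lambda\ell},\qquad h=\frac{\eta}{\Lambda^2},\qquad \varepsilon=\eta^2,\qquad \nu=\lceil\Lambda/\eta\rceil. \tag{3}$$

The small number $c_0=c_0(d)$ is fixed in Section IV C. Until then, no constant depends on it, except in counts of calls and operations. Note that $\nu\ge\Lambda^2$ and $\varepsilon\nu\le2c_0/\ell$. We write $f\simeq g$ if $f/g=1+O(\varepsilon)$ uniformly, and for every outcome when $f$ is random.

We first remove the Laplacian by randomized telescoping [8]. Let $\Delta_j(z)$ be the forward-difference divergence of $\nabla U$ with step $2^{-j}\eta$, so that $|\Delta_j-\Delta U|\le C\Lambda2^{-j}\eta$. Draw $J\ge1$ with probability $2^{-J}$ and set

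$$\hat\Phi=\tfrac14|\nabla U|^2-\tfrac12\left[\Delta_0+2^J(\Delta_J-\Delta_{J-1})\right]. \tag{4}$$

This takes $3d+1$ calls, has mean $\Phi$, and always lies within $C\Lambda\eta$ of $\Phi$.

Next, divide the box into $N$ equal cubic cells of side $1/\lceil1/(\varepsilon h)\rceil$. Then $N\le C(\Lambda\ell)^{5d}$. The setup makes calls only on a coarser grid of spacing about $\eta$, which accounts for part 1 of the theorem. At each node we form a finite-difference Hessian. Expansion about the nearest node, to second order for $U$ and to zeroth order for $\Phi$, gives functions that are constant on cells and satisfy

$$|\tilde U-U|\le C\Lambda(\eta^3+\varepsilon h)\le C\varepsilon,\qquad |\tilde\Phi-\Phi|\le C\Lambda^2\eta .$$

Termwise differentiation and comparison of the Gaussian image sum give, for $0<s\le s'\le1$,

$$|\nabla\log p_s|\le \frac Cs,\qquad |\partial_s\log p_s|\le \frac C{s^2},\qquad p_s\le\Big(\frac{s'}s\Big)^{d/2}p_{s'}. \tag{5}$$

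Now let $h/2\le\tau\le2h$. The first-order term in Eq. (2) is

$$\mathcal I=\tau\int_0^1du\int dw\,\psi_u(w)\Phi(w),\qquad \psi_u(w)=\frac{p_{u\tau}(z,w)\,p_{(1-u)\tau}(w,z')}{p_\tau(z,z')}.$$

Divide $[\eta,1-\eta]$ into equal intervals of length about $\eta^3h$. Let $\tilde\psi$ be the value of $\psi$ with $u$ moved to the center of its interval and $z,w,z'$ moved to the centers of their cells. By Eq. (5), $\tilde\psi/\psi=1+O(\eta)$. The quantity

$$\tilde{\mathcal I}=\tau\int_\eta^{1-\eta}du\int dw\,\tilde\psi_u(w)\tilde\Phi(w)$$

is a finite sum of size $O(\eta)$. It is symmetric in $z,z'$ and depends only on their cells.

Draw $u$ uniformly from $[\eta,1-\eta]$, and draw $u'$ uniformly from the rest of $[0,1]$. Then draw $w$ from $\psi_u$ and $w'$ from $\psi_{u'}$. The variable

$$\hat{\mathcal I}=\tilde{\mathcal I}+(1-2\eta)\tau\Big[\hat\Phi(w)-\tilde\Phi(w)\frac{\tilde\psi_u(w)}{\psi_u(w)}\Big]+2\eta\tau\,\hat\Phi(w') \tag{6}$$

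has mean $\mathcal I$. Since $\tau\Lambda^2\le2\eta$, it differs from $\tilde{\mathcal I}$ by at most $C\varepsilon$.

We sample the higher orders in the manner of Wagner [9]. Draw $r\ge2$ with probability $2^{1-r}$, draw $r$ uniform times $s_i\in[0,\tau]$, and draw the free bridge at those times. With independent copies of Eq. (4), put

$$\hat G_\tau=p_\tau\Big[1-\hat{\mathcal I}+\frac{2^{r-1}(-\tau)^r}{r!}\prod_{i=1}^r\hat\Phi(B_{s_i})\Big]. \tag{7}$$

Its mean is $G_\tau$, and the last term in brackets is $O(\varepsilon)$.

Let $\tilde G_\tau=p_\tau(1-\tilde{\mathcal I})$, evaluated at cell centers. Define $\hat K_\tau$ from $\hat G_\tau$ and $U$ by Eq. (2), and define $\tilde K_\tau$ from $\tilde G_\tau$ and $\tilde U$. By Eq. (5), $p_\tau$ varies by a factor $1+O(\varepsilon)$ over a pair of cells. We therefore have

$$\mathbb E\hat K_\tau=K_\tau,\qquad \hat K_\tau\simeq\tilde K_\tau\simeq K_\tau\qquad(h/2\le\tau\le2h). \tag{8}$$

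The estimator takes $O(1)$ calls on average. The table $\tilde K_\tau$ takes $O(N^5)$ operations and no further calls.

For $\tau<h$ we shall need less accuracy. Replacing $\hat{\mathcal I}$ by $\tau\hat\Phi(B_s)$, with $s$ uniform, gives an unbiased estimator within a factor $1+O(\eta)$ of $e^{[U(z)-U(z')]/2}p_\tau$.

## III. Entropy bounds for the discretized dynamics

Define a symmetric probability density, its marginal, and two Markov kernels by

$$\Gamma(z,z')=\frac{e^{-[\tilde U(z)+\tilde U(z')]/2}\,\tilde G_{h/2}(z,z')}{Z},\quad \mu(z)=\int\Gamma\,dz',\quad S=\frac\Gamma\mu,\quad R=S^2. \tag{9}$$

These are constant on cells, and $S$ and $R$ obey detailed balance with respect to $\mu$. Put $\pi=e^{-U}/Z$. Since $\int K_{h/2}\,dz'=1$, Eq. (8) gives $\mu\simeq\pi$, $S\simeq K_{h/2}$, and $R\simeq K_h$.

Write $s_j(z,z')=S^j(z,z')/\mu(z')$ and $r_a=s_{2a}$ for the symmetric densities, and $\langle f,g\rangle=\int fg\,\mu$. We need two rough bounds:

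$$|\log s_j|\le C\Lambda\quad(j\ge2\nu),\qquad s_j\le C_0\,s_{j+2}\quad(j\ge1), \tag{10}$$

where $C_0\ge1$ depends only on $d$.

For the first bound, $S^{2\nu}=e^{O(\varepsilon\nu)}K_{\nu h}$ and $1/\Lambda\le\nu h\le2/\Lambda$. At this time every factor in Eq. (2) is $e^{O(\Lambda)}$, and so is $\mu$. Densities at later times are averages of $s_{2\nu}$.

For the second bound, Eqs. (2) and (5) give $K_\tau\le CK_{\tau'}$ whenever $h/2\le\tau\le\tau'\le3h$. Hence $S\le C_0S^3$, and we multiply by $S^{j-1}$.

Our tool is the production of entropy along a bridge, read in both directions of time. The idea goes back to Föllmer [10], and related continuum estimates appear in Ref. [11]. We shall use

$$\mathcal E(a,b):=a\log\frac ab-a+b\ \ge\ H(a,b):=(\sqrt a-\sqrt b)^2\ \ge\ \frac{(a-b)^2}{2(a+b)}. \tag{11}$$

### A. Variation in time

Fix $x,y$, and put $u_i=s_i(x,\cdot)$ and $v_j=s_j(\cdot,y)$. Since $Su_i=u_{i+1}$ and $Sv_j=v_{j+1}$,

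$$\iint\Gamma(w,z)\,u_i(w)\,\mathcal E\big(v_j(z),v_{j+1}(w)\big)=\langle u_{i+1},v_j\log v_j\rangle-\langle u_i,v_{j+1}\log v_{j+1}\rangle .$$

The right side telescopes when $i+j$ is fixed. Equations (10) and (11) then give

$$\sum_{\substack{i+j=q+1\\ i\ge1,\ j\ge2\nu}}\iint\Gamma(w,z)\,u_i(w)\,H\big(v_j(z),v_{j+1}(w)\big)\le C\Lambda\,s_{q+2}(x,y). \tag{12}$$

The same bound holds with $u$ and $v$ exchanged.

Now take $i+j=q$. Abbreviate $a=u_i(z)$, $a'=u_{i+1}(w)$, $b=v_j(z)$, $b'=v_{j+1}(w)$, and $b''=v_{j+2}(z)$. Expanding the product shows that

$$s_q(x,y)-s_{q+2}(x,y)=\iint\Gamma(w,z)\,(a-a')(b-b'). \tag{13}$$

We claim that

$$|a-a'|\,|b-b'|\le C\big[a'H(b,b')+b'H(a,a')+aH(b',b'')\big]. \tag{14}$$

There are three cases.

- If $a\le4C_0a'$ and $b\le4C_0b'$, the left side is at most $C[a'H(a,a')\,b'H(b,b')]^{1/2}$. The inequality of arithmetic and geometric means applies.
- If $b>4C_0b'$, then $H(b,b')\ge b/4$. Equation (10) gives $b''\ge b/C_0>4b'$, so $H(b',b'')\ge b/(4C_0)$. The left side is at most $(a+a')b$.
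- Otherwise $a>4C_0a'$ and $b\le4C_0b'$. Then $H(a,a')\ge a/4$, and the left side is at most $4C_0ab'$.

Each term on the right of Eq. (14) integrates to a summand of Eq. (12) or of its exchanged form. For $q\ge8\nu$, average Eq. (13) over the pairs with $i,j\ge2\nu$, of which there are at least $q/2$. This gives $|s_q-s_{q+2}|\le C\Lambda s_{q+2}/q$. Since $\Lambda/\nu\le\eta$ is small, we may replace $s_{q+2}$ by $s_q$ on the right, and obtain

$$|r_{a+1}-r_a|\le\frac{C\Lambda}{a}\,r_a\qquad(a\ge4\nu). \tag{15}$$

Define $Q=(I+R)/2$ and $T_j=(R-I)R^{j-1}$. Use Eq. (15) for $j>4\nu$, and the trivial bound $|T_j|\le2QR^{j-1}$ otherwise. As an inequality between kernels,

$$|T_j|\le\frac{C\nu}{j}\,QR^{j-1}\qquad(j\ge1). \tag{16}$$

### B. Variation in space

A *marked step* from $z$ draws $z'$ from $R(z,\cdot)$ and a fair sign $\sigma$. It moves to $z'$ if $\sigma=1$ and stays at $z$ otherwise, so its kernel is $Q$. Suppose that it follows $a$ steps of $R$ begun at $w$, and precedes $b$ steps of $R$ that end at $w'$. Define

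$$g^-=\frac{r_a(w,z)-r_a(w,z')}{r_a(w,z)+r_a(w,z')},\qquad g^+=\frac{r_b(z',w')-r_b(z,w')}{r_b(z',w')+r_b(z,w')}, \tag{17}$$

with $g^-=1$ if $a=0$, and $g^+=\sigma$ if $b=0$.

Let $F^+_b$ be the kernel of a marked step followed by $b$ steps of $R$, weighted by $(g^+)^2$. Let $F^-_a$ be the kernel of $a$ steps of $R$ followed by a marked step, weighted by $(g^-)^2$. We claim that

$$R^aF_b^+,\ \ F_a^-R^b\ \le\ \omega(a,b)\,QR^{a+b},\qquad \omega(a,b)=\frac{C\nu}{1+\min(a,b)}. \tag{18}$$

If $\min(a,b)<4\nu$, this follows from $|g^\pm|\le1$. Otherwise put $u=r_a(x,\cdot)$ and $v=r_b(\cdot,y)$. The density of $R^aF_b^+$ with respect to $\mu$ is

$$\frac12\iint\mu(z)R(z,z')\,u(z)\,\frac{[v(z')-v(z)]^2}{v(z')+v(z)}.$$

By Eq. (11), this is at most

$$\iint\mu(z)R(z,z')\,u(z)\,\mathcal E\big(v(z'),v(z)\big)=\langle(R-I)u,\,v\log v\rangle-\langle u(1+\log v),\,(R-I)v\rangle .$$

Equations (10) and (15) bound the last expression by $C\Lambda^2(1/a+1/b)\,r_{a+b}(x,y)$. The first inequality of Eq. (18) follows, because $\Lambda^2\le\nu$ and $R^{a+b}\le2QR^{a+b}$. Symmetrization in $z,z'$ shows that the density of $F_a^-R^b$ is the same integral with $u$ and $v$ exchanged. This proves the second inequality.

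## IV. Exact path sampling

### A. Expanding the long-time propagator

For $h\le\tau\le t$, write $\tau=mh+\tau'$ with $m\ge0$ an integer and $h\le\tau'<2h$. Put $P=K_h$, $\varphi=K_{\tau'}(\cdot,y)$, and $\tilde\varphi=\tilde K_{\tau'}(\cdot,y)$. Then $K_\tau(x,y)=P^m\varphi(x)$. Our approximation is

$$\bar K_\tau(x,y)=R^m\tilde\varphi(x).$$

It is constant on pairs of cells and is computed by repeated squaring.

The errors in the stationary weight and in the equilibrium flux are described by

$$\rho=\frac\mu\pi,\qquad\alpha=\rho-1,\qquad e(z,z')=\frac{\pi(z)K_h(z,z')}{\mu(z)R(z,z')}-1.$$

One call gives $\rho$ and $\alpha=O(\varepsilon)$ at any point. Equation (8) gives an unbiased estimator of $e$ that is always $O(\varepsilon)$. By detailed balance, $e$ is symmetric. Since $P$ and $R$ both conserve probability,

$$P=M+\rho E,\qquad M=R+\alpha(R-I),\qquad Ef(z)=\int R(z,z')\,e(z,z')\,[f(z')-f(z)]\,dz'. \tag{19}$$

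The symmetry of $e$ gives each occurrence of $E$ two small factors, one on each side:

$$R^aER^bf(w)=2\,\mathbb E_w\big[g^-\,e(z,z')\,g^+f(w')\big]. \tag{20}$$

The expectation is over the steps described before Eq. (17).

To verify Eq. (20), note that $A(z,z'):=R^bf(z')-R^bf(z)$ equals $2\mathbb E[g^+f(w')\mid z,z']$, also when $b=0$. This settles the case $a=0$. For $a\ge1$, the product $eA$ is antisymmetric and $g^-eA$ is symmetric. Hence

$$\iint\mu R\;r_a(w,z)\,eA=\frac12\iint\mu R\,[r_a(w,z)-r_a(w,z')]\,eA=\iint\mu R\;r_a(w,z)\,g^-eA,$$

as required.

Expanding $(M+\rho E)^m$ gives the finite sum

$$P^m\varphi=\sum_{k\ge0}\ \sum_{a_0+\dots+a_k=m-k}(M^{a_0}\rho)\,E\,(M^{a_1}\rho)\,E\cdots E\,(M^{a_k}\rho)\,\frac\varphi\rho. \tag{21}$$

Let $M'=R+(R-I)\alpha$, so that $M\rho=\rho M'$. We write each bracket as $M^{\lfloor a/2\rfloor}\rho M'^{\lceil a/2\rceil}$ and expand both powers:

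$$M^a\rho=\sum R^b\,(\alpha T_{j_1})\cdots(\alpha T_{j_p})\,\rho\,(T_{j'_1}\alpha)\cdots(T_{j'_{p'}}\alpha)\,R^{b'}. \tag{22}$$

The sum runs over pairs of lists of positive integers, possibly empty, for which

$$b=\lfloor a/2\rfloor-\textstyle\sum j\ge0,\qquad b'=\lceil a/2\rceil-\sum j'\ge0.$$

Splitting the bracket in this way leaves a pure power of $R$ on both sides of every $E$.

A *diagram* $\gamma$ is a choice of $k$, of $a_0,\dots,a_k$, and of the $2k+2$ lists. Its *order* $\kappa$ is $k$ plus the total number of list entries. Let $A(\gamma)$ be its contribution to $K_\tau(x,y)$. The $i$th factor $E$ stands between $R^{b'_{i-1}}$ and $R^{b_i}$. These powers are disjoint for different $i$, so Eq. (20) applies to all of them at once.

Thus $A(\gamma)$ is an integral over $O(\kappa+1)$ points, and its integrand has two parts. One is a known signed weight, built from $R$, $T_j$, $g^\pm$, and $\tilde\varphi$. The other is a product of values of $e$, $\alpha$, $\rho$, and $\varphi/(\rho\tilde\varphi)$. Let $A^*(\gamma)$ be the integral of the absolute value of the known weight.

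The known weight depends only on the cells of the points, and on binary choices recording whether a point repeats an earlier one. Such repeats come from $\sigma$ and from the identity in $T_1$. The weight is a product of factors arranged in a line, each involving at most four cells.

A backward pass of partial sums therefore computes $A^*$. A forward pass draws the cells and choices in proportion to the absolute weight. Points that are not repeats are then uniform in their cells. We multiply $A^*$ by the sign of the weight and by independent unbiased estimates of the remaining factors. The result $\hat A(\gamma)$ satisfies

$$\mathbb E\hat A(\gamma)=A(\gamma),\qquad|\hat A(\gamma)|\le C(C\varepsilon)^\kappa A^*(\gamma). \tag{23}$$

On average it takes $O(\kappa+1)$ calls and $O((\kappa+1)N^5)$ operations. There is a single diagram $\gamma_0$ of order zero. Its weight is positive, and $\hat A(\gamma_0)\simeq\bar K_\tau(x,y)$.

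### B. Bounding a diagram

Apply Eq. (16) to every $T_j$. This gives

$$A^*(\gamma)\le2^k\prod_{\text{entries}}\frac{C\nu}j\ \ \mathbb E_x\Big[\tilde\varphi(X_m)\prod_{i=1}^k|g_i^-g_i^+|\Big].$$

The chain $X$ takes $m-\kappa$ steps with kernel $R$ and $\kappa$ steps with kernel $Q$, of which $k$ are marked. Let $n_i$ and $n_i'$ be the numbers of $R$ steps before and after the $i$th marked step.

We use the Cauchy–Schwarz inequality to separate the factors $g^+$ from the factors $g^-$. The expectation containing the $(g_i^+)^2$ is a product of positive kernels $Q$, $R$, and $F^+_{b_i}$. Since $Q$ and $R$ commute, Eq. (18) removes the leftmost $F^+$ at the price $\omega(n_1,b_1)$. It then removes the next at the price $\omega(n_2,b_2)$, and so on. Hence

$$\mathbb E_x\Big[\tilde\varphi(X_m)\prod_i(g_i^+)^2\Big]\le\prod_i\omega(n_i,b_i)\ \,Q^\kappa R^{m-\kappa}\tilde\varphi(x).$$

Working from the right gives the same bound for the $(g_i^-)^2$, with factors $\omega(b'_{i-1},n_i')$.

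Finally, $K_{\tau'}\le CK_{\tau'+h}$ implies $Q\tilde\varphi\le CR\tilde\varphi$. Therefore $Q^\kappa R^{m-\kappa}\tilde\varphi(x)\le C^\kappa\bar K_\tau(x,y)$. With Eq. (23), we arrive at

$$|\hat A(\gamma)|\le C(C\varepsilon\nu)^\kappa\sqrt{w_+(\gamma)\,w_-(\gamma)}\ \bar K_\tau(x,y), \tag{24}$$

where

$$w_+=\prod_{\text{entries}}\frac1j\ \prod_{i=1}^k\Big[\frac1{1+n_i}+\frac1{1+b_i}\Big],\qquad w_-=\prod_{\text{entries}}\frac1j\ \prod_{i=1}^k\Big[\frac1{1+n_i'}+\frac1{1+b'_{i-1}}\Big].$$

Every free time in a diagram now carries a harmonic weight. Its sum over the $m$ possible values is of order $\log m$.

### C. Sampling the diagrams

Put $L=\log(2+t/h)$. If $\xi$ is uniform on $[0,1]$, the integer $\lfloor e^{L\xi}\rfloor$ takes each value $j\le m+1$ with probability $\log(1+1/j)/L\ge1/(2jL)$. We call this a *harmonic draw*. A random diagram is generated as follows.

1. Draw $k$, and then the $2k+2$ list lengths, independently. Each takes the value $p\ge0$ with probability $2^{-p-1}$.
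2. Fill the lists with harmonic draws.
3. For $i=k,\dots,1$, make a harmonic draw $j$ and impose one of three equally likely conditions: $n_i=j-1$; $b_i=j-1$ with $a_i$ even; or $b_i=j-1$ with $a_i$ odd.
4. Determine $a_0$ from the sum rule in Eq. (21). Discard the result if it is not a valid diagram.

In step 3, each condition determines $a_i$ from what has already been drawn. Indeed, bracket $i$ contains $a_i$ steps, of which all but one per list entry are $R$ steps. The probability of $\gamma$ is thus an explicit product, and it is at least

$$2^{-\kappa-2k-3}\,(2L)^{-\kappa}\,3^{-k}\,w_+(\gamma)\ \ge\ \tfrac18(48L)^{-\kappa}w_+(\gamma).$$

The mirror procedure uses $n_i'$ and $b'_{i-1}$ to determine $a_0,\dots,a_{k-1}$ in turn, and obeys the same bound with $w_-$. We choose between the two procedures with a fair coin. The resulting probability is known and satisfies

$$q(\gamma)\ge\tfrac18(48L)^{-\kappa}\sqrt{w_+(\gamma)\,w_-(\gamma)}. \tag{25}$$

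The order that is drawn has mean five and an exponential tail.

Define

$$Y_\tau(x,y)=\hat A(\gamma_0)+\frac{\hat A(\gamma)}{q(\gamma)},$$

omitting the second term if the draw is discarded or has order zero. Its mean is $\sum_\gamma A(\gamma)=K_\tau(x,y)$. Equations (24) and (25) give

$$\left|\frac{Y_\tau}{\bar K_\tau}-1\right|\le C\varepsilon+C\sup_{\kappa\ge1}(C\varepsilon\nu L)^\kappa .$$

By Eq. (3), $L\le[4+\log(1/c_0)]\ell$. Hence $\varepsilon\nu L\le2c_0[4+\log(1/c_0)]$, which tends to zero with $c_0$. We now fix $c_0$ small enough that, for every outcome,

$$\mathbb EY_\tau(x,y)=K_\tau(x,y),\qquad\tfrac12\bar K_\tau(x,y)\le Y_\tau(x,y)\le\tfrac32\bar K_\tau(x,y). \tag{26}$$

For $\tau<h$, take $\bar K_\tau=e^{[U(x)-U(y)]/2}p_\tau$ and use the estimator at the end of Section II. Equation (26) then holds for all $x,y$ and all $0<\tau\le t$. One evaluation of $Y_\tau$ takes $O(1)$ calls and $O(N^5)$ operations on average.

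In particular, the relative error of $\bar K_\tau$ is $O(\varepsilon\nu L)$, whereas multiplying the one-step errors would give $e^{O(\varepsilon m)}-1$. Entrywise perturbation bounds are known for stationary distributions [12]. The present bound covers finite times, has no factor of the number of cells, and comes with a way to sample the correction.

### D. The exact bisection algorithm

We build the path from coarse to fine by bisection, a familiar device for path integrals and finite-state bridges [13]. Suppose that slices $x'$ and $y'$, a time $2\tau$ apart, are known. Their midpoint is generated as follows.

1. Propose $z$ with density proportional to $\bar K_\tau(x',z)\bar K_\tau(z,y')$. For $\tau\ge h$, this means choosing a cell and a uniform point in it. For $\tau<h$, it is the midpoint of a free bridge.
2. Using independent estimates, accept with probability
$$\frac49\,\frac{Y_\tau(x',z)\,Y_\tau(z,y')}{\bar K_\tau(x',z)\,\bar K_\tau(z,y')}.$$
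On rejection, return to step 1.

By Eq. (26), the acceptance probability lies between $1/9$ and $1$. Averaging over the estimates shows that the accepted point has density proportional to $K_\tau(x',z)K_\tau(z,y')$. This is the exact conditional law of the midpoint.

Apply the procedure with $\tau=t/2,t/4,\dots,t/n$. By the Markov property, the slices have the joint law stated in the theorem. Each takes at most nine trials on average, which gives $O(n)$ calls and $O(nN^5)$ operations, including the tables.

Midpoints in one layer are conditionally independent and can be generated simultaneously. With parallel summation, a matrix power takes time $O(L\log N)=O(\ell^2)$. The time for one midpoint is therefore at most $C\ell^2$ times a random factor. This factor has a uniformly exponential tail, because the number of trials, the order $\kappa$, and the integers $r$ in Eq. (7) all do. Its maximum over a layer has mean $O(\log n)$, and there are $\log_2n$ layers. This completes the proof of the theorem. ∎

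The ensemble of Ref. [2], whose ends range over reactant and product regions $\mathcal A$ and $\mathcal B$, needs one more step. Suppose that the regions are rectangles and that $t\ge h$. Propose $(x,y)$ in proportion to

$$I_{\mathcal A}(x)\,e^{-\tilde U(x)}\,\bar K_t(x,y)\,I_{\mathcal B}(y),$$

and accept with probability $e^{\tilde U(x)-U(x)}Y_t/(2\bar K_t)$. For small $c_0$ this lies between $1/5$ and $1$, and the accepted pair has the exact law. Fixing $x$ and taking $\mathcal B$ to be the whole box gives unconditioned paths at the same cost.

## V. Application to two channels and to a hidden well

We first compare with fragment sampling. Take $d=1$ and $U(z)=-\theta\Lambda\cos4\pi z$, where $\theta$ is a small fixed number. Let the path join the minima $x=0$ and $y=1/2$ in time $t=1/\Lambda$. In our units, this is a fixed physical duration as the temperature is lowered. The path may go either way around the circle, and the two channels are equally likely by reflection.

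Consider the tubes of radius $1/16$ about the lines $\pm s/(2t)$. A free bridge lies in one of them except with probability $Ce^{-c\Lambda}$, for an absolute $c>0$. By Eq. (2), the density of the true bridge relative to the free one is at most

$$e^{2t\max|\Phi|}\le Ce^{C\theta^2\Lambda}.$$

For small $\theta$, the true bridge therefore lies in one of the tubes except with probability $Ce^{-c\Lambda/2}$.

The tubes are disjoint during $[t/4,3t/4]$. An S&S sweep with fragments no longer than $t/2$ holds some slice in this interval fixed, so it cannot pass directly from one tube to the other. Suppose that the sweeps preserve the exact bridge law and start in equilibrium. The probability of a change of channel within $j$ sweeps is then at most $C(j+1)e^{-c\Lambda/2}$.

Exponentially many sweeps are thus needed, even if every fragment is resampled perfectly. The algorithm of Section IV gives an independent exact path with $O(\Lambda\log\Lambda+n)$ calls.

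Our second example shows that no algorithm can have a power of $\Lambda$ independent of $d$. It adapts the standard hidden-well argument for Gibbs sampling [14]. Let $\Lambda$ be large, and divide the box into $j^d$ cubes, where

$$j=\left\lfloor\left(\frac{\theta\Lambda}{d\log\Lambda}\right)^{1/3}\right\rfloor .$$

Let $U_i$ vanish outside cube $i$, and inside it form a smooth well of depth $\theta\Lambda/j^3\ge d\log\Lambda$. We take the well to be flat on the concentric cube of half the side. For small $\theta=\theta(d)$, these potentials obey our derivative bounds.

The Boltzmann weight of the well is at least $(\Lambda/2j)^d$, and the weight outside the cube is at most one. So cube $i$ has equilibrium probability at least $0.99$. Equation (2) bounds $K_{1/\Lambda}$ above and below by $e^{\pm C\Lambda}$ times the equilibrium density. By Doeblin's argument, for $t=e^{C'\Lambda}$ with $C'$ large, the midpoint of every bridge lies in cube $i$ with probability at least $0.9$.

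An algorithm that samples the midpoint to within $0.1$ in total variation must therefore output a point of cube $i$ with probability at least $0.8$. Until it makes a call in that cube, it behaves just as it does for $U=0$. Hence, for $U=0$, it calls or outputs in cube $i$ with probability at least $0.8$. Summing over $i$, it makes at least $0.8j^d-1$ calls on average.

At this duration, the optimal worst-case number of calls for one midpoint thus lies between a constant times $(\Lambda/\log\Lambda)^{d/3}$ and our upper bound $C\Lambda^{2d}$.

## VI. Summary and Conclusions

We have shown that diffusive transition paths in a periodic box can be sampled exactly and independently, at a cost per slice polynomial in $\beta$ and $\log t$. For this class of systems, the result removes the time-step error and the equilibration problem of Ref. [2], and retains its parallelism. It also replaces the linear or polynomial dependence on duration in earlier exact methods by a polylogarithmic one. The gain comes from detailed balance, which attaches a forward and a backward gradient to each error in the flux. The entropy of the bridge controls both.

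The result has clear limits. It assumes a periodic box, bounded derivatives, constant friction, and exact arithmetic, so it does not cover the full class of Ref. [7]. The cost is exponential in the dimension, as Section V shows it must be in the worst case. The algorithm therefore does not replace S&S for a system such as the 38-atom cluster. We have not optimized the exponents, and we report no numerical tests.

Sections III and IV use the grid only to supply an accurate reversible kernel that can be multiplied and sampled. Finding such kernels for structured many-body systems is the natural next problem.
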